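\documentclass{llncs}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Approximating the Fr\'echet Distance Between Folded Polygons Within a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that the Fr\'echet distance between folded polygons can be approximated within a factor of $2$ in polynomial time, in Euclidean space of any dimension. This improves the factor $9$ of Cook et al.\ with no increase in running time. We use their diagonal monotonicity test and give a new way to untangle the curves that it produces. We present two complementary lower bounds. The first shows that $2$ is the exact worst-case ratio of the test. The second shows that approximating the distance within any factor below $\sqrt7/2\approx1.32$ is NP-hard. In particular, the polynomial-time exact algorithm that Cook et al.\ left open does not exist unless $\mathrm P=\mathrm{NP}$.
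\end{abstract}

\section{Introduction}

The \emph{Fr\'echet distance} compares two shapes by pairing their points continuously and one-to-one, so that the largest distance between paired points is as small as possible. For curves, such a pairing only has to keep the points in order. For surfaces, it must also carry disjoint curves on one surface to disjoint curves on the other, and this makes the problem much harder.

The distance between polygonal curves can be computed in polynomial time \cite{AG}. For surfaces the problem is NP-hard \cite{Godau}, also for terrains and polygons with holes \cite{BBS} and for real-valued surfaces \cite{BOS}. Nayyeri and Xu proved that it is decidable \cite{NX18}. They also gave $(1+\eps)$-approximations for classes of genus-zero surfaces, with running times that are exponential in general \cite{NX16}.

Polynomial-time algorithms are known for few classes of surfaces. Buchin, Buchin and Wenk \cite{BBW} gave an exact one for flat simple polygons. Cook, Driemel, Har-Peled, Sherette and Wenk \cite{Cook} extended it to folded polygons, which are polyhedral disks without interior vertices. Their test maps each diagonal of one surface to a curve in the other, but it lets these curves cross. They removed the crossings by pushing each curve past the others and obtained a $9$-approximation. To our knowledge this is the best factor known. They suggested that moving the curves to a middle position should do better, and they left open whether an exact polynomial-time algorithm exists.

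We address both points. In Section~\ref{sec:approx}, we untangle all curves simultaneously and obtain the factor $2$, which is best possible for the test. In Section~\ref{sec:hard}, we show that no factor below $\sqrt7/2$ can be achieved in polynomial time unless $\mathrm P=\mathrm{NP}$.

The test is due to \cite{Cook}, as is the observation that two diagonals are close wherever their curves meet twice. Our midpoint rule is the classical formula for $L_\infty$ isotonic regression \cite{Ubhaya}. The main new step is to prove that, when this rule is applied to orthogonal projections, every diagonal can still be traversed monotonically.

\section{Preliminaries}

A \emph{folded polygon} is a disk glued from convex polygons, its \emph{faces}, with a tree as dual graph. It comes with a continuous map to $\mathbb R^D$ that is affine and injective on each face. The map need not be globally injective. Incidences and crossings refer to the disk, while distances are Euclidean distances between images in $\mathbb R^D$. The \emph{cost} of a map $\varphi$ between parts of two surfaces is $\sup_p\|p-\varphi(p)\|$. The Fr\'echet distance $\delta_F(P,Q)$ is the infimum cost of an orientation-preserving homeomorphism $P\to Q$.

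As in \cite{Cook}, the interior sides of faces are called \emph{diagonals} in $P$ and \emph{edges} in $Q$. The complexities of $P$ and $Q$ are $m$ and $n$, and $P$ has $k$ diagonals. We write $T(N)$ for the time needed to multiply two $N\times N$ matrices.

\subsection{Diagonal Monotonicity Test Summary}

A \emph{boundary map} is an orientation-preserving homeomorphism $h:\partial P\to\partial Q$. The surfaces pass the \emph{diagonal monotonicity test} for $\eps$ if there is a boundary map $h$ of cost at most $\eps$ with the following property: for every diagonal $d=ab$, some curve in $Q$ from $h(a)$ to $h(b)$ is within Fr\'echet distance $\eps$ of $d$.

Let $\eps_0$ be the infimum of these $\eps$. It does not change if we allow limits of boundary maps, that is, monotone paths in the free space diagram. It also does not change if the curves must follow the shortest path edge sequence \cite[Lemma~3]{Cook}. Restricting a homeomorphism to the boundary and the diagonals shows that $\eps_0\le\delta_F(P,Q)$.

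\begin{theorem}[{\cite[Theorem~2]{Cook}}]\label{thm:test}
The value $\eps_0$ can be computed in time $O(k\,T(mn)\log(mn))$.
\end{theorem}

\subsection{Crossing Schemes}

A boundary map $h$ is \emph{generic} if it sends no vertex to a vertex. Any boundary map can be made generic by an arbitrarily small perturbation. A diagonal $d$ and an edge $e$ \emph{cross} if the images of the ends of $d$ separate the ends of $e$ on $\partial Q$. The edges crossed by $d$ are linearly ordered from one end of $d$ to the other. The diagonals crossing $e$ are linearly ordered in the same way. We call these the \emph{proper orders}.

A \emph{crossing scheme} consists of a generic $h$ and points $p_{de}\in d$, $q_{de}\in e$ for every crossing pair. Along each diagonal and each edge, these points must appear in the proper order, with ties allowed. The cost of the scheme is the maximum of the cost of $h$ and all distances $\|p_{de}-q_{de}\|$.

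The following lemma is a variant of the extension arguments in \cite{BBW,Cook}. It is proved in Appendix~\ref{app:scheme}.

\begin{lemma}\label{lem:scheme}
If there is a crossing scheme of cost $c$, then $\delta_F(P,Q)\le c$. This also holds if the affine maps on the faces are not injective.
\end{lemma}

\section{Factor Two Approximation Algorithm}\label{sec:approx}

In this section we prove the following theorem.

\begin{theorem}\label{thm:main}
Any two folded polygons in $\mathbb R^D$ satisfy $\delta_F(P,Q)\le2\eps_0$.
\end{theorem}

Fix any $\eps>\eps_0$ and rescale so that $\eps=1$. By Lemma~\ref{lem:scheme}, it suffices to construct a crossing scheme of cost at most $2$. We triangulate the faces of $Q$ without adding vertices, which changes neither $\eps_0$ nor $\delta_F$.

\subsection{Guide Curves and the Midpoint Rule}

Choose a generic $h$ of cost less than $1$ such that every diagonal $d$ has a curve at Fr\'echet distance less than $1$. This curve reaches the edges crossed by $d$, for the first time, in the proper order. The points of $d$ matched at those moments are the \emph{anchors} $A_{de}$. They are in the proper order along $d$, and $\operatorname{dist}(A_{de},e)<1$.

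Let $\ell_e$ be the line through $e$. The \emph{foot} $r_{de}$ is the orthogonal projection of $A_{de}$ onto $\ell_e$. The point of $e$ nearest to an anchor is a monotone function of its foot. We can therefore choose distinct interior points $c_{de}$ of $e$ with $\|c_{de}-A_{de}\|<1$ that are ordered like the feet, with ties broken by the proper order.

For a diagonal $d=ab$ that crosses at least one edge, the \emph{guide curve} $\gamma_d$ is the polygonal path from $h(a)$ through the points $c_{de}$ to $h(b)$. It is a simple arc, interior to $Q$ apart from its ends. Interpolating linearly between $a$, the anchors and $b$ gives every point of $\gamma_d$ a \emph{partner} on $d$ within distance $1$. Partners move monotonically along $d$. We use two facts.

\begin{itemize}
\item[(G1)] At a common point of two guide curves, the two partners are within distance $2$.
\item[(G2)] If $c_{de}$ and $c_{d'e}$ are not in the proper order, then $\gamma_d$ and $\gamma_{d'}$ meet on both sides of $e$.
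\end{itemize}

Fact (G1) is the triangle inequality. For (G2), note that $e$ cuts $Q$ into two disks, and in each disk the ends of the two subarcs alternate or coincide.

Now orient $e$, identify $\ell_e$ with $\mathbb R$, and write $\le$ for the proper order of the diagonals crossing $e$. Define
\[
U_{de}=\max_{d'\le d}r_{d'e},\qquad L_{de}=\min_{d'\ge d}r_{d'e},\qquad M_{de}=\tfrac12(L_{de}+U_{de}).
\]
Let $q_{de}$ be the point of $e$ nearest to $M_{de}$. Both $U_{de}$ and $L_{de}$ are nondecreasing in $d$, so the points $q_{de}$ are in the proper order along $e$. Reversing $e$ gives the same points. It remains to find the points $p_{de}$, which we do for each diagonal separately.

\subsection{Constraints From a Single Edge}

Fix a diagonal $d$ with unit direction $u$. Let $x$ be the coordinate in direction $u$, chosen so that $d$ covers $[0,|d|]$. Let $d(s)$ be the point on the line of $d$ with $x=s$.

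Name the two sides of $d$ in $P$ \emph{low} and \emph{high}. Every other diagonal is then low or high. Every edge crossed by $d$ has a low end and a high end, and we orient it from low to high.

Fix such an edge $e$ and omit it from the notation. For a diagonal $j$ crossing $e$, put $x_j=x(A_j)$. The \emph{span} is the segment $[L_d,U_d]$ of $\ell_e$. The \emph{active} diagonals are
\begin{itemize}
\item $d$ itself,
\item the low diagonals $j$ with $c_j$ higher than $c_d$, and
\item the high diagonals $j$ with $c_j$ lower than $c_d$.
\end{itemize}
We order them by their points $c_j$. Their feet lie in the span, and the feet of the lowest and the highest one are its ends.

By (G2) and (G1), the anchor of an active diagonal $j\ne d$ lies on $j$ between two points that are within distance $2$ of the segment $d$. By convexity,
\begin{equation}\label{eq:anchor}
\operatorname{dist}(A_j,d)\le2\qquad\text{for every active }j.
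\end{equation}

Choose a unit vector $v$ along $\ell_e$ with $\ip uv\ge0$. The words \emph{in front} and \emph{behind} refer to the direction $v$. The \emph{front diagonal} and the \emph{back diagonal} are the extreme active diagonals in the directions $v$ and $-v$. The admissible positions for $p_{de}$ are described by
\[
I=\{s\in\mathbb R:\ \|d(s)-q_{de}\|\le2\}.
\]

\begin{lemma}\label{lem:one}
The set $I$ is a closed interval that meets $[0,|d|]$. If $i$ is the front diagonal and $s<\min I$, then the following hold.
\begin{itemize}
\item[(a)] $x_i+x_j>2s$ for every diagonal $j$ crossing $e$ whose foot is not behind the span.
\item[(b)] If $x_d\le s$, then $x_i>s+2$.
\end{itemize}
\end{lemma}

The proof is a calculation in Euclidean geometry; see Appendix~\ref{app:one}. Reversing $d$ gives \emph{mirrored} statements for the back diagonal and $s>\max I$.

\subsection{Monotonicity Constraints}

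We now compare two edges crossed by $d$. The indices $1$ and $2$ indicate the edge.

\begin{lemma}\label{lem:two}
If $d$ crosses $e_1$ before $e_2$, then $\min I_1\le\max I_2$.
\end{lemma}

\begin{proof}
Suppose not. Choose $s\notin\{x_d^1,x_d^2\}$ with $\max I_2<s<\min I_1$. Let $i$ be the front diagonal at $e_1$, and let $j$ be the back diagonal at $e_2$.

Direct every guide curve that crosses $e_1$ or $e_2$ so that it crosses in the same direction as $\gamma_d$. Let $\gamma_i^+$ be the part of $\gamma_i$ after $e_1$, and let $\gamma_j^-$ be the part of $\gamma_j$ before $e_2$. The part $R$ of $Q$ between the two edges is a disk. It is bounded by $e_1$, $e_2$, a low arc of $\partial Q$ and a high arc of $\partial Q$, one of which may be a point. The guide curve of a low diagonal can have an end in $R$ only on the low arc, and similarly for high diagonals.

The \emph{value} of a point on a guide curve is the $x$-coordinate of its partner. Since diagonals are straight, the value is monotone along each guide curve. It is nondecreasing along $\gamma_d$. By (G1), the values of two curves differ by at most $2$ at a common point.

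\medskip\noindent\emph{Step 1: the curve $\gamma_i$.}
Since $x_d^1\le x_d^2$, we have $x_d^1<s$ or $x_d^2>s$. Reversing $d$ if necessary, assume $x_d^1<s$. Lemma~\ref{lem:one}(b) gives $x_i^1>s+2$, so $i\ne d$. Exchanging the names low and high if necessary, assume that $i$ is low. Then $i$ is the highest active diagonal at $e_1$.

By (G2), $\gamma_i$ meets $\gamma_d$ before $e_1$. There its value is at most $x_d^1+2<x_i^1$. Hence
\begin{equation}\label{eq:i}
\text{the value is nondecreasing along $\gamma_i$ and exceeds $s+2$ on $\gamma_i^+$.}
\end{equation}

\noindent\emph{Step 2: the curve $\gamma_j$.}
We claim that $j\neq d$ and that
\begin{equation}\label{eq:j}
\text{the value is nondecreasing along $\gamma_j$ and is below $s-2$ on $\gamma_j^-$.}
\end{equation}
If $x_d^2>s$, this is the mirror image of Step~1.

Suppose instead that $x_d^2<s$. By \eqref{eq:i}, $\gamma_i$ does not meet $\gamma_d$ in $R$. It therefore stays on the high side of $\gamma_d$ and cannot end in $R$. So it crosses $e_2$, and $i$ is active there. Lemma~\ref{lem:one}(a), in its mirrored form at $e_2$ and its original form at $e_1$, gives
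\[
x_j^2+x_i^2<2s<x_i^1+x_d^1\le x_i^2+x_d^2 .
\]
Thus $j\ne d$ and $x_j^2<s-2$.

We have $x_i^2-x_d^2>2$, and anchors are within distance $1$ of their feet. So $r_i$ is in front of $r_d$ at $e_2$, which means that $v$ points to the high end of $e_2$. The back diagonal $j$ is therefore the lowest active one, and it is high. Now $i$ and $j$ cross $e_2$ out of the proper order. By (G2) their curves meet after $e_2$, where $\gamma_j$ has value greater than $s$ by \eqref{eq:i}. The value along $\gamma_j$ is thus nondecreasing, which proves \eqref{eq:j}.

\medskip\noindent\emph{Step 3: both curves cross both edges.}
By \eqref{eq:i} and \eqref{eq:j}, the curves $\gamma_i^+$ and $\gamma_j^-$ are disjoint. Moreover, $\gamma_d$ meets $\gamma_i^+$ only where its own value exceeds $s$, and it meets $\gamma_j^-$ only where its own value is below $s$.

Trace $\gamma_j$ backwards from $e_2$. Since $j$ is active at $e_2$, the curve meets $\gamma_d$ or reaches $e_1$ before it can end. If it meets $\gamma_d$ first, continue backwards along $\gamma_d$ to $e_1$. This gives a simple path $\beta$ across $R$ that is disjoint from $\gamma_i^+$. Its end on $e_1$ is either $c_d^1$, or $c_j^1$ with $j$ active at $e_1$. In both cases this end is lower than $c_i^1$.

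It follows that $\gamma_i$ stays on the high side of $\beta$. It cannot end in $R$, and it crosses $e_2$ higher than $c_j^2$. If $j$ were low, it would be the highest active diagonal at $e_2$, and no low diagonal could cross higher. So $j$ is high, and it is the lowest active diagonal at $e_2$.

The situation is now symmetric under reversing $d$ and exchanging low and high. The same argument therefore shows that $\gamma_j$ crosses $e_1$.

\medskip\noindent\emph{Step 4: the contradiction.}
On both edges, $v$ points to the high end. Since $j$ is high, its foot at $e_1$ is at least $L_d$, so it is not behind the span. Since $i$ is low, its foot at $e_2$ is at most $U_d$, so it is not in front of the span. Lemma~\ref{lem:one}(a) and its mirrored form, together with \eqref{eq:i} and \eqref{eq:j}, give
\[
2s<x_i^1+x_j^1\le x_i^2+x_j^2<2s .
\]
This is a contradiction. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
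Let $d$ cross $e_1,e_2,\dots$ in this order, and put
\[
s_t=\max\{0,\min I_1,\dots,\min I_t\}.
\]
This sequence is nondecreasing. By Lemmas~\ref{lem:one} and~\ref{lem:two}, $s_t\in I_t\cap[0,|d|]$. The points $p_{de_t}=d(s_t)$ therefore complete a crossing scheme of cost at most $2$. Before rescaling, this says that $\delta_F(P,Q)\le2\eps$ for every $\eps>\eps_0$. \qed

\medskip
Since $\delta_F\le2\eps_0\le2\delta_F$, Theorems~\ref{thm:test} and~\ref{thm:main} yield the algorithm.

\begin{theorem}
A $2$-approximation of the Fr\'echet distance between two folded polygons can be computed in time $O(k\,T(mn)\log(mn))$.
\end{theorem}

No other analysis of the test can give a smaller constant. The example is in Appendix~\ref{app:tight}.

\begin{theorem}\label{thm:tight}
For every $L\ge4$ there are folded polygons in $\mathbb R^2$ with $\eps_0\le1$ and $\delta_F(P,Q)\ge2L/(L+2)$.
\end{theorem}

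\section{Hardness of Approximation}\label{sec:hard}

The diagonals of $P$ form one non-crossing family of chords, and the edges of $Q$ form another. In this section we use the two families together to carry the connections of a planar formula.

\begin{theorem}\label{thm:hard}
For every constant $\alpha<\sqrt7/2$, it is NP-hard to approximate the Fr\'echet distance between triangulated folded polygons in $\mathbb R^2$ within a factor of $\alpha$.
\end{theorem}

\subsection{Port Systems}

A \emph{port system} is a cyclic sequence of \emph{sites}, each of which is a sequence of \emph{ports}. Every port has a letter, $P$ or $Q$, and a sign. There are two kinds of sites.
\begin{itemize}
\item A \emph{selector} has one to three $P$-ports, all of the same sign.
\item A \emph{relay} has one $P$-port and one $Q$-port, of opposite signs.
\end{itemize}
A \emph{wire} joins two ports in different sites that have the same letter and opposite signs. Each positive port has at most one wire. Wires of the same letter do not cross as chords of the cycle. A \emph{valid selection} picks one port from every site so that no wire has both ends picked.

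\begin{lemma}\label{lem:port}
It is NP-hard to decide whether a port system has a valid selection.
\end{lemma}

\begin{proof}
We reduce from planar monotone rectilinear 3-SAT, which is NP-complete \cite{dBK}. An instance comes with a plane drawing of its incidence graph in which the variables lie on a line, the all-positive clauses lie above it, and the all-negative clauses lie below it. Contract variables and clauses to points. The positive occurrences are then consecutive around each variable.

Enclose the drawing in a disk. Cut disjoint thin slits from the boundary of the disk to all vertices. At a variable, the slit must arrive between the positive and the negative occurrences. Parallel rays in a generic direction will do, if we let them wind part of the way around their vertices. They create polynomially many crossings with the drawing.

What remains is a disk with every vertex on its boundary. This boundary cuts each connection between a variable and a clause into pieces that lie alternately inside and outside, with the first and last piece inside. The inside pieces become $P$-wires and the outside pieces become $Q$-wires. Each family is non-crossing. The end of a wire towards the variable is negative, and its other end is positive.

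Every cutting point becomes a relay. Every clause becomes a selector with one port per literal. Every variable becomes a selector with two ports. The port \emph{false} carries the wires of its positive occurrences, and the port \emph{true} carries those of its negative occurrences.

Consider a valid selection and the literal picked by a clause. Each relay on that connection must pick its port towards the variable. The variable therefore cannot pick the value that falsifies the literal, and the formula is satisfied.

Conversely, take a satisfying assignment and let each clause pick a true literal. The relays on these connections pick their port towards the variable, and all other relays pick their port towards the clause. This selection is valid. \qed
\end{proof}

\subsection{The Surfaces}

Let the sites be numbered $1,\dots,N$, and put
\[
O=(0,0),\quad W^\pm=(\pm\tfrac12,\tfrac{\sqrt3}2),\quad E^\pm=(\pm1,0),\quad S_t=(4Nt,-4N).
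\]
The points $W^\pm$ and $E^\pm$ have norm $1$, and $\|W^+-W^-\|=\|W^\sigma-E^\sigma\|=1$ for either sign $\sigma$.

We describe each boundary as a cyclic word of \emph{tips}, with a vertex at $O$ between any two consecutive tips. Each tip is thus the end of a \emph{spike} that leaves $O$ and returns to it. The word
\[
\mathrm{ear}(\sigma)=E^{-\sigma},\ 2W^\sigma,\ E^{-\sigma}
\]
comes with a chord joining its two outer tips. We call this chord the \emph{neck} and the part of the disk that it cuts off an \emph{ear}. Site $t$ contributes the tip $S_t$ to both boundaries, followed by the words below. Here $\sigma$ is the sign of its $P$-ports.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
 & in $\partial P$ & in $\partial Q$\\ \hline
selector & one tip $W^\sigma$ per port & $\mathrm{ear}(\sigma)$\\
relay & $W^\sigma,\ \mathrm{ear}(-\sigma),\ W^\sigma$ & $W^{-\sigma},\ \mathrm{ear}(\sigma),\ W^{-\sigma}$
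\end{tabular}
\end{center}
In each word of a relay, the first tip is the port and the last tip is the \emph{spare}.

Take a convex polygon as the underlying disk of each surface, and draw its necks and the wires of its letter. These chords do not cross, and they form a forest. Every resulting region therefore has a side on the boundary, and hence a vertex at $O$. Triangulate each region by a fan from such a vertex, and extend the map affinely to the triangles. For now we allow degenerate triangles.

\begin{lemma}\label{lem:yes}
If there is a valid selection, then $\delta_F(P,Q)\le1$.
\end{lemma}

\begin{proof}
Pair the tip $2W^\sigma$ of each ear with a tip $W^\sigma$ of the other surface in the same site. In a selector, use the selected port. In a relay, pair one ear with the selected port and the other ear with a spare. For either choice of port, the two pairs occur in the same order on both boundaries.

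Walk along both boundaries as follows. Traverse paired spikes simultaneously, and do the same with the two copies of each spike $S_t$. Traverse every other spike while the other boundary waits at $O$. Take the three spikes of each ear consecutively. This walk has cost $1$. Perturb it to a generic boundary map of cost at most $1+\eta$, for arbitrarily small $\eta>0$. The only vertices matched into an ear are then vertices at $O$ and the paired tip.

Let every diagonal and every edge use a single point for all of its crossings, so that the order conditions hold trivially. A wire uses an unselected end. A neck uses any point. Every other chord uses an end at $O$.

These points lie in $\{O,W^\pm,E^\pm\}$. Two of them can be more than $1$ apart only if one belongs to a neck. A chord crossing the neck of an $\mathrm{ear}(\sigma)$ has an end matched into that ear. So either the chord uses $O$, or it is a wire whose end $W^\sigma$ is selected. In the latter case it uses $W^{-\sigma}$. Both points are at distance $1$ from the neck, which lies at $E^{-\sigma}$. Lemma~\ref{lem:scheme} gives $\delta_F(P,Q)\le1+\eta$. \qed
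\end{proof}

\begin{lemma}\label{lem:no}
If $\delta_F(P,Q)<\sqrt7/2$, then there is a valid selection.
\end{lemma}

\begin{proof}
Take a homeomorphism of cost less than $\sqrt7/2$. The point $S_t$ is more than $2$ away from every spike with a different tip. So the tip $S_t$ of $P$ is matched into the spike $S_t$ of $Q$. Consequently, the word of a site on either boundary is matched into the word of the same site and the two adjacent $S$-spikes on the other boundary.

Consider the tip $2W^\sigma$ of an ear. It is at distance at least $\sqrt3$ from the $S$-spikes and from all spikes in the directions $E^\pm$ and $W^{-\sigma}$. It is therefore matched to a point $\rho W^\sigma$ on the spike of a port or spare in the same site, with $\rho>2-\sqrt7/2>1/2$. For every $\rho'\ge1/2$,
\[
\|\rho'W^\sigma-E^{-\sigma}\|^2=1+\rho'+\rho'^2\ge7/4 .
\]
So no point on the way from $\rho W^\sigma$ to the tip of that spike is matched to an end of the neck. This tip is thus matched strictly inside the ear, and we say that the ear \emph{captures} it.

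In a relay, the two ears cannot both capture a spare in this way. Each spare follows the ear of its own boundary, so the two matched pairs would occur in opposite orders. Hence every site has a captured port, and we select one.

Suppose that both ends of a wire are selected, and direct the wire from $W^-$ to $W^+$. Its image starts in an ear with neck at $E^+$ and ends in a disjoint ear with neck at $E^-$. So there are points $(s_1,\sqrt3/2)$ and $(s_2,\sqrt3/2)$ on the wire, with $s_1\le s_2$, that are matched to $E^+$ and $E^-$ respectively. We have $s_1\le0$ or $s_2\ge0$. In either case the cost is at least $\sqrt{1+3/4}=\sqrt7/2$, a contradiction. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:hard}.}
The construction takes polynomial time. Move every vertex by at most a small constant $\eta$ to a rational point, so that no triangle is degenerate. This changes $\delta_F$ by at most $2\eta$. By Lemmas~\ref{lem:port}--\ref{lem:no}, it is NP-hard to distinguish $\delta_F\le1+2\eta$ from $\delta_F\ge\sqrt7/2-2\eta$. \qed

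\medskip
The surfaces in this reduction overlap themselves. If the vertices are instead perturbed into general position in $\mathbb R^5$, both surfaces become embedded and the same bound holds.

\section{Future Work}

Unless $\mathrm P=\mathrm{NP}$, the best factor achievable in polynomial time lies between $\sqrt7/2$ and $2$. We do not determine it. By Theorem~\ref{thm:tight}, a factor below $2$ needs a stronger test. Lemma~\ref{lem:one} uses the Euclidean norm, so the ratio of the test for other norms remains open. It would also be interesting to know whether the hardness result extends to folded polygons embedded in $\mathbb R^3$.

\appendix

\section{Proof of Lemma~\ref{lem:scheme}}\label{app:scheme}

Fix $\eta>0$. Move the points of the scheme by at most $\eta$ so that they are distinct and interior on each diagonal and each edge. Also deform each face into a strictly convex set, moving its points by at most $\eta$. This keeps the chords drawn below away from the boundaries of the faces. On each deformed face the surface is within $O(\eta)$ of an affine map.

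For each edge $e$, draw an arc in $P$. It starts at the preimage under $h$ of one end of $e$, visits the points $p_{de}$ in the proper order, and stops at the preimage of the other end. Consecutive points lie on a common face, and we join them by a straight chord. These arcs do not cross, because the points on each diagonal are in the proper order. Draw arcs for the diagonals in $Q$ in the same way.

The two overlays have the same order of endpoints on the boundary and the same order of crossings along every arc. They are therefore isomorphic plane subdivisions. Each cell is a convex subset of a face.

Map the boundary by $h$, and map every other side of a cell linearly, using the original parametrization on diagonals and edges. By convexity of the norm, this map has cost at most $c+O(\eta)$.

Let $\psi:\partial K\to\partial K'$ be its restriction to a pair of corresponding cells. Let $o$ and $o'$ be the averages of $p$ and $\psi(p)$ over $p\in\partial K$, taken with respect to arc length on $\partial K$. These are interior points of $K$ and $K'$. Extend $\psi$ by
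\[
(1-\lambda)o+\lambda p\ \longmapsto\ (1-\lambda)o'+\lambda\psi(p),\qquad0\le\lambda\le1.
\]
This is a homeomorphism $K\to K'$, and by convexity its cost is at most $c+O(\eta)$. Together these maps form an orientation-preserving homeomorphism $P\to Q$. Now let $\eta\to0$. \qed

\section{Proof of Lemma~\ref{lem:one}}\label{app:one}

Write $M=M_{de}$ and $q=q_{de}$. Let $y(\cdot)$ denote distance from the line of $d$, and let $\theta\in[0,\pi/2]$ be the angle between $u$ and $v$. If $I$ is nonempty, it is the interval with center $x(q)$ and radius $\sqrt{4-y(q)^2}$. For every diagonal $j$ crossing $e$, the vector $A_j-r_j$ is orthogonal to $v$ and has length at most $1$. Hence
\begin{equation}\label{eq:foot}
|x_j-x(r_j)|\le\sin\theta .
\end{equation}
We first show that $I$ meets $[0,|d|]$ and that
\begin{equation}\label{eq:slack}
[\,x(M)-\sin\theta,\ x(M)+\sin\theta\,]\subseteq I .
\end{equation}

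\subsection*{Case I: $M\notin e$}
Here $q$ is an end of $e$. The midpoint of the span lies beyond $q$, and its outer end lies at most $1$ beyond $q$. So the whole span is within distance $1$ of $q$, and $\|A_d-q\|\le\sqrt2$. Thus $x_d\in I$, and the radius of $I$ is at least $\sqrt2$. Since $|x(M)-x(q)|\le\cos\theta$ and $\cos\theta+\sin\theta\le\sqrt2$, we obtain \eqref{eq:slack}.

\subsection*{Case II: $M=q$}
The point $M$ is the midpoint of the span, and the span contains $r_d$. So $M=(1-\lambda)r_d+\lambda r_j$ for some active $j$ and some $0\le\lambda\le1/2$. Equivalently,
\[
M=(1-\lambda)A_d+\lambda A_j+z,\qquad z\perp v,\quad\|z\|\le1 .
\]
By \eqref{eq:anchor}, $\operatorname{dist}(M,d)\le2\lambda+1\le2$, so $I$ meets $[0,|d|]$.

Put $Y=y(M)\le 2$. For \eqref{eq:slack} we need $Y^2+\sin^2\theta\le4$. This is clear if $Y\le\sqrt3$, so assume $Y>\sqrt3$. Let $w\perp u$ be the unit vector pointing from the line of $d$ to $M$. The displayed expression gives
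\[
Y\le1+\sqrt{1-\ip wv^2}.
\]
Project along $u$, taking the line of $d$ to the origin. The image of $\ell_e$ contains $Yw$ and the image of $r_d$, which has norm at most $1$. It is therefore a line whose angle $\psi$ with $w$ satisfies $Y\sin\psi\le1$. Hence $\ip wv^2=\sin^2\theta\cos^2\psi\ge\frac23\sin^2\theta$. It follows that $(Y-1)^2\le1-\frac23\sin^2\theta$, that is,
\[
\sin^2\theta\le\tfrac32Y(2-Y)\le(2+Y)(2-Y).
\]
This proves \eqref{eq:slack}.

\subsection*{Part (a)}
The foot $r_i$ is the front end of the span, and $r_j$ is not behind its back end. So $x(r_i)+x(r_j)\ge2x(M)$. By \eqref{eq:foot} and \eqref{eq:slack},
\[
\tfrac12(x_i+x_j)\ge x(M)-\sin\theta\ge\min I>s .
\]

\subsection*{Part (b)}
Translate so that $A_d$ is the origin and $x_d=0\le s$. Put $X=x_i$ and $W=su$. Since $x_d\notin I$, we are in Case~II. By \eqref{eq:slack} and \eqref{eq:foot}, $x(M)>s+\sin\theta\ge x(r_d)$, so $M$ is strictly in front of $r_d$.

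Let $g$ be the unit vector from $W$ to $M$. Then $\ip g{M-W}>2$ and $\ip gu>0$. Put $\xi=\ip gv$ and $\rho=\sqrt{1-\xi^2}$. For every $j$ we have $\ip g{r_j-A_j}\le\rho$. In particular, $\ip g{r_d-W}\le\rho\le1$, which forces $\xi>0$. The midpoint of $r_d$ and $r_i$ is at $M$ or in front of it. Therefore
\[
4<\ip g{r_d-W}+\ip g{r_i-W}.
\]
We bound the right-hand side in two ways. It is at most $2\rho+\|A_i-2W\|$. It also equals $2\ip g{r_d-W}+\xi\|r_i-r_d\|$, which is at most $2\rho+\xi\|A_i\|$.

Suppose that $X\le s+2$. Part (a) with $j=d$ gives $X>2s$. Hence $0<X-2s\le4-X$, and in particular $0<X<4$. Since $y(A_i)\le2$ by \eqref{eq:anchor}, the two bounds become
\begin{align}
4&<2\rho+\sqrt{4+(4-X)^2},\label{eq:b1}\\
4&<2\rho+\xi\sqrt{4+X^2}.\label{eq:b2}
\end{align}

If $X\ge3$, then \eqref{eq:b1} gives $2\rho>4-\sqrt5>\sqrt3$, so $\xi<1/2$. The function $2\sqrt{1-\xi^2}+\sqrt{20}\,\xi$ increases on $[0,1/2]$. So \eqref{eq:b2} gives $4<\sqrt3+\sqrt5$, which is false.

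If $X<3$, then \eqref{eq:b2} and $\rho\le1$ give $\xi>2/\sqrt{13}$, so $\rho<3/\sqrt{13}$. Applying the Cauchy--Schwarz inequality to \eqref{eq:b2} gives $16<8+X^2$, so $X>2\sqrt2$. Now \eqref{eq:b1} gives
\[
4<\frac6{\sqrt{13}}+\sqrt{4+(4-2\sqrt2)^2}<1.67+2.32,
\]
which is also false. Hence $X>s+2$. \qed

\section{Tight Example}\label{app:tight}

We prove Theorem~\ref{thm:tight}. Use the points
\begin{align*}
a&=(0,-1),& a'&=(0,1),& b&=(L,-1),& b'&=(L,1),\\
p_1&=(0,-2),& q_1&=(L,0),& p_2&=(0,0),& q_2&=(L,2),\\
S_1&=(0,-L),& S_2&=(-L,0),& S_3&=(0,L),& S_4&=(2L,0),
\end{align*}
together with $z=(0,0)$ and $z'=(L,0)$. The boundaries are
\begin{align*}
\partial P&:\ q_1,S_1,a,a',S_2,p_1,p_2,S_3,b',b,S_4,q_2,\\
\partial Q&:\ q_1,S_1,z,S_2,p_1,p_2,S_3,z',S_4,q_2.
\end{align*}
In both surfaces, each $S_t$ is cut off by the chord joining its neighbors. The remaining diagonals of $P$ are $ab$, $a'b'$, $p_1b'$ and $aq_2$. The remaining edges of $Q$ are $e_1=p_1q_1$ and $e_2=p_2q_2$. All faces are nondegenerate and convex.

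\subsection*{The Test Is Passed}
Match vertices with equal names, send $a,a'$ to $z$ and $b,b'$ to $z'$, and interpolate linearly. This is a limit of boundary maps, and it has cost $1$. Send the diagonal cutting off $S_t$ to the edge cutting off $S_t$. Send the other diagonals to the following polygonal curves in $Q$:
\[
ab\mapsto z\,p_1p_2\,z',\quad a'b'\mapsto z\,q_1q_2\,z',\quad p_1b'\mapsto p_1q_2\,z',\quad aq_2\mapsto z\,p_1q_2 .
\]
On each curve, the vertices with $x=0$ are within distance $1$ of the start of the diagonal. They are followed by the vertices with $x=L$, which are within distance $1$ of its end. Hence $\eps_0\le1$.

\subsection*{The Distance Is Almost Two}
Let $\varphi$ be an orientation-preserving homeomorphism of cost $c<2$. Each $S_t$ is at distance at least $2$ from every side of $\partial Q$ not incident to $S_t$. This forces the cyclic order
\[
q_1,\ \varphi(a),\ \varphi(a'),\ p_1,\ p_2,\ \varphi(b'),\ \varphi(b),\ q_2
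\]
on $\partial Q$, with all these points distinct.

The curve $\varphi(a'b')$ meets $e_1$ at a point with $y\ge1-c$, and hence with $x\ge L(3-c)/2$. The curve $\varphi(ab)$ separates this point from $q_1$. So it also meets $e_1$ at a point with $x\ge L(3-c)/2$. Afterwards $\varphi(ab)$ meets $e_2$ at a point with $y\le c-1$, and hence with $x\le L(c-1)/2$.

The preimages of these two points are in order along $ab$. Therefore
\[
L(3-c)/2-c\ \le\ L(c-1)/2+c ,
\]
which gives $c\ge2L/(L+2)$. \qed

\end{document}
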